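\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bn}{\mathbf n}
\newcommand{\Cg}{\mathscr C^{\beta}_g}
\newcommand{\F}{\mathcal F}
\newcommand{\Sol}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Adapted solutions of reflected\\ rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a solution of a rough differential equation with normal reflection can be chosen as a measurable, non-anticipating function of the driving rough path. For smooth domains and smooth coefficients this is always possible in dimension at most two, and it fails in every domain of higher dimension. In the plane we single out a solution which is unique in its class and forms a flow. In dimension three we construct an affine equation with smooth time-dependent coefficients, driven by one fractional Brownian motion, which has weak solutions but no strong solution for every Hurst parameter $H<1/2$. For given $H$ the equation can be made unique in law. Its Wong--Zakai approximations then converge in law but not in probability.
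\end{abstract}

\medskip
{\it Keywords:} reflected rough differential equation, fractional Brownian motion, strong solution, adapted selection, Tsirelson's example, Wong--Zakai approximation

{\it MSC2020 subject classifications:} 60L20, 60H10, 60G22

\section{Introduction}

A stochastic differential equation with Lipschitz coefficients and normal reflection in a smooth domain has a unique solution, and this solution is a non-anticipating function of the driving Brownian motion \cite{tanaka,ls,saisho}. When Brownian motion is replaced by a rough path $\bX$, the equation
\begin{equation}\label{rrde}
Y_t=\xi+\int_0^t\sigma(Y_s)\,d\bX_s+\Phi_t
\end{equation}
with reflection term $\Phi$ still has solutions, by the work of Aida \cite{aida15,aida}. Gassiat \cite{gassiat} showed that it may have many. Two questions raised in \cite{aida} are therefore basic. Is there a natural class of solutions in which uniqueness holds (Remark 2.8\,(6) there)? Can a solution be chosen as a measurable function of $\bX$ which uses only the past (Remark 4.5 there)? For a random driver, such as fractional Brownian motion, the second question asks whether strong solutions exist. In this paper we answer both questions for smooth domains and smooth coefficients. The answer is positive in dimension at most two and negative in every domain of higher dimension.

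We describe the contents section by section. Section 2 fixes the notion of solution and states the results. The main theorem (Theorem~\ref{main}) is the dichotomy above. It follows from two more precise statements, Theorems~\ref{plane} and~\ref{fbm}.

In Section 3 we treat planar domains. Solutions issued from one point turn out to be ordered, for a short time, by their position along the boundary. One of them always runs ahead, like Peano's upper solution of a scalar differential equation. It is characterized by a local property and forms a flow. The basic estimate also contains, for smooth coefficients, the one-dimensional uniqueness theorem of Deya, Gubinelli, Hofmanov\'a and Tindel \cite{dght}; see also \cite{alp}.

In Section 4 we show that weak solutions exist in every dimension and for every law of the driver.

Section 5 contains the counterexample. Gassiat's equation has the adapted solution $0$, so it shows that a choice must be made but not that a choice is impossible. Our equation has no adapted solution: every weak solution carries a fair coin which is independent of the noise. Earlier examples without strong solutions rely on irregular data, such as the path-dependent drift of Tsirelson \cite{tsirelson} or the corner with oblique reflection of Bass and Burdzy \cite{bb}. Here the boundary is flat, the reflection is normal, and the coefficients are affine in space and smooth in time. We borrow two ideas. One is Gassiat's planar instability, which we use as an amplifier. The other is Tsirelson's recursion with an infinite past, in the discrete form studied by Yor \cite{yor}. Two amplifiers pass a sign back and forth, and the noise flips it at random at each passage.

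In Section 6 we deduce the main theorem. We also give an explicit example showing that uniqueness can fail for a one-dimensional driving signal, which disproves a conjecture in \cite{gassiat}.

\section{Preliminaries and Main Theorems}

The time interval is $[0,1]$, and $1/3<\beta\le 1/2$. Let $\Cg=\Cg(\RR^d)$ be the Polish space of geometric $\beta$-H\"older rough paths, with homogeneous norm $\|\bX\|_\beta$; see \cite{fv,lyons}. We write $\bX^t$ for $\bX$ stopped at time $t$. A \emph{smooth domain} $D\subset\RR^n$ is a half-space or a bounded connected open set with $C^\infty$ boundary. Its inward unit normal is $\bn$. The coefficient $\sigma=(\sigma_1,\dots,\sigma_d)$ belongs to $C_b^\infty$.

\begin{defin}
A continuous path $Y:[s,s']\to\bar D$ is a \emph{solution} of \eqref{rrde} on $[s,s']$ if there is a nondecreasing $\beta$-H\"older function $K$, increasing only when $Y\in\partial D$, such that
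\[
dY=\sigma(Y)\,d\bX+d\Phi,\qquad \Phi=\int\bn(Y)\,dK .
\]
This is an ordinary rough differential equation. It is driven by the lift of $(X,\Phi)$ in which the iterated integrals involving $\Phi$ are Stieltjes integrals.
\end{defin}

By \cite[Remark 5.7\,(1)]{aida} this is the notion of solution used there. Restrictions and concatenations of solutions are solutions. We rely on two known results.

\begin{itemize}
\item[(R1)] \cite[Theorems 2.7 and 5.6]{aida}. There is a solution on any interval from any initial point in $\bar D$. For every $R$ there is $C_R$ such that all solutions with $\|\bX\|_\beta\le R$ satisfy $|Y_t-Y_u|+|K_t-K_u|\le C_R|t-u|^\beta$.
\item[(R2)] \cite{lyons}, \cite[Chapter 10]{fv}. An ordinary rough differential equation with $C_b^\infty$ coefficients has a unique solution. Its H\"older norm is bounded in terms of the norm of the driver, and it depends continuously on the initial value and the driver.
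\end{itemize}

We use (R2) as follows. Let $\bX_m\to\bX$ in $\Cg$ and $\Psi_m\to\Psi$ uniformly, where the total variation of $\Psi_m$ on each $[u,t]$ is at most $C|t-u|^\beta$. The lifts of $(X_m,\Psi_m)$ converge uniformly and are bounded in the $\beta$-H\"older norm. They therefore converge for every smaller H\"older exponent, and the corresponding solutions converge uniformly. In particular, taking $X_m$ Lipschitz, we can transfer identities of ordinary calculus from Stieltjes equations to rough ones.

\begin{lem}\label{compact}
Let $\bX_m\to\bX$ in $\Cg$, and let $Y^m$ be solutions for $\bX_m$ on a common interval with convergent initial values. Then a subsequence of $(Y^m)$ converges uniformly to a solution for $\bX$.
\end{lem}

\begin{proof}
This is a version of \cite[Lemma 4.1]{aida}. By (R1), a subsequence of $(Y^m,K^m)$ converges uniformly to some $(Y,K)$. Then $\int\mathrm{dist}(Y,\partial D)\,dK=0$ and $\Phi^m\to\int\bn(Y)\,dK$ uniformly. Now apply (R2).
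\end{proof}

Each boundary point has a neighbourhood $U$ with \emph{normal coordinates} $\Theta=(\rho,\pi)$. Here $\rho$ is the signed distance to $\partial D$, positive in $D$, and $\pi\in\RR^{n-1}$ is a coordinate of the nearest boundary point. After shrinking $U$, we extend $\Theta$ to a diffeomorphism of $\RR^n$ which is affine outside a compact set. On $U\cap\partial D$ its derivative maps $\bn$ to $e_0=(1,0,\dots,0)$. Hence, as long as a solution stays in $U$, the chain rule shows that $\tilde Y=\Theta(Y)$ satisfies
\begin{equation}\label{flat}
d\tilde Y=\tilde\sigma(\tilde Y)\,d\bX+e_0\,dK,\qquad \tilde Y^0\ge0,\qquad \tilde Y^0\,dK=0,
\end{equation}
where $\tilde\sigma\in C_b^\infty$ is the push-forward of $\sigma$.

\begin{defin}
(1) An \emph{adapted solution map} for $(\sigma,\xi)$ assigns to each $\bX\in\Cg$ a solution $\mathcal I(\bX)$ on $[0,1]$ starting at $\xi$, in such a way that $\mathcal I(\bX)=\mathcal I(\bX^t)$ on $[0,t]$ for all $t$.

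(2) Let $Z$ be a random driver, and let $\F_t$ be the completed $\sigma$-field generated by $Z$ up to time $t$. A continuous process $Y$, on a possibly larger probability space, is \emph{compatible} with $Z$ if $E[f(Y|_{[0,t]})\mid Z]$ is $\F_t$-measurable for all $t$ and all bounded Borel $f$. A \emph{weak solution} is a compatible process which solves the equation almost surely. It is \emph{strong} if it is $(\F_t)$-adapted. \emph{Uniqueness in law} refers to the law of $(Z,Y)$.
\end{defin}

Compatibility says that $Y$ knows no more about the future of the noise than the past of the noise reveals; see \cite{jm,kurtz}. A universally measurable adapted solution map gives a strong solution for every random driver. Our main theorem is the following.

\begin{thm}\label{main}
Let $D\subset\RR^n$ be a smooth domain and let $1/3<\beta<1/2$.
\begin{enumerate}
\item[$(1)$] If $n\le2$, then for all $d$, $\sigma$ and $\xi$ there is a Borel measurable adapted solution map.
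\item[$(2)$] If $n\ge3$, then there are $\sigma\in C_b^\infty$, with $d=7$, and $\xi\in\partial D$ for which there is no universally measurable adapted solution map.
\end{enumerate}
\end{thm}

In the plane the map in (1) is canonical. Orient $\partial D$ so that $D$ lies on the left, and let $\pi$ be arc length in every normal chart. Thus $\pi$ is locally defined up to an additive constant.

\begin{defin}
Let $n=2$. A solution $Y$ on $[s,s']$ is \emph{leading} if the following holds. For every $u\in[s,s')$ with $Y_u\in\partial D$, and every solution $Y'$ starting from $Y_u$ at time $u$, we have $\pi(Y_t)\ge\pi(Y'_t)$ for all $t>u$ close enough to $u$. \emph{Trailing} solutions are defined by the opposite inequality.
\end{defin}

\begin{thm}\label{plane}
Let $D\subset\RR^2$ be a smooth domain.
\begin{enumerate}
\item[$(1)$] For all $s$, $y\in\bar D$ and $\bX\in\Cg$ there is exactly one leading solution $t\mapsto\Lambda_{s,t}(y,\bX)$ starting from $y$ at time $s$.
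\item[$(2)$] $\Lambda_{s,t}$ is Borel in $(y,\bX)$ and depends only on the increments of $\bX$ in $[s,t]$. Moreover $\Lambda_{s,t}(y,\bX)=\Lambda_{u,t}(\Lambda_{s,u}(y,\bX),\bX)$ for $s\le u\le t$.
\item[$(3)$] The same holds for trailing solutions. The solution from $(s,y)$ is unique if and only if the leading and trailing solutions coincide.
\item[$(4)$] For every random driver in $\Cg$ there is a strong solution. Uniqueness in law holds if and only if, for almost every path of the driver, the equation has only one solution.
\end{enumerate}
\end{thm}

We next introduce the three-dimensional equation. Write points of $[0,\infty)\times\RR^2$ as $Y=(x,y^1,y^2)$. Put $t_k=4^{-k}$. For $k\ge1$, \emph{block} $k$ is the interval $[t_k,t_{k-1}]$, and its three \emph{phases} are $[jt_k,(j+1)t_k]$, $j=1,2,3$. Time runs through the blocks in the order of decreasing $k$. Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$, and put $\chi_{k,j}(t)=\chi(t/t_k-j)$. Let $(a_k)$ be a sequence with
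\begin{equation}\label{ak}
0<a_1\le\tfrac12,\qquad 0<a_{k+1}\le a_k^{k+1},
\end{equation}
for instance $a_k=2^{-k!}$. On block $k$ we write $(y,z)=(y^1,y^2)$ if $k$ is odd and $(y,z)=(y^2,y^1)$ if $k$ is even. The equation is $Y_0=0$ and, on block $k$,
\begin{equation}\label{eq}
\begin{aligned}
dx&=a_k\chi_{k,2}\,y\,dB-dt+dK,\qquad x\ge0,\quad x\,dK=0,\\
dy&=\bigl(a_k\chi_{k,1}\,z+a_k\chi_{k,2}\,x+e^{-1/a_k}\chi_{k,3}\bigr)\,dB,\\
dz&=0 .
\end{aligned}
\end{equation}
Since $a_k$ decays faster than any power of $t_k$, it has the form
\[
dY=\bigl(M(t)Y+m(t)\bigr)\,dB-e_0\,dt+e_0\,dK,\qquad M,m\in C^\infty([0,1]).
\]

Only one vector field multiplies $dB$ in each phase, so \eqref{eq} has an elementary meaning when $B$ is replaced by any continuous path $w$. In a given phase, let $\lambda$ be the integral against $dw$ of $a_k\chi_{k,1}$, $a_k\chi_{k,2}$ or $e^{-1/a_k}\chi_{k,3}$ respectively. It is taken from the beginning of the phase and defined by integration by parts. In phases 1 and 3 we require $dx=-dt+dK$, and the increment of $y$ is $z\lambda$ and $\lambda$ respectively. In phase 2 we require Duhamel's formula
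\begin{equation}\label{duhamel}
x_t\pm y_t=e^{\pm\lambda_t}\Bigl(x_{2t_k}\pm y_{2t_k}+\int_{2t_k}^te^{\mp\lambda_u}\,d(K_u-u)\Bigr).
\end{equation}
A solution of \eqref{eq} is a continuous path with $Y_0=0$ which satisfies these relations in each phase, for a continuous nondecreasing $K$. Rough solutions are solutions in this sense (Section 6).

Let $B$ be a real fractional Brownian motion with Hurst parameter $H$. Let $B^m$ be its polygonal approximation of mesh $1/m$, and let $Y^m$ be the unique solution of the reflected ordinary differential equation \eqref{eq} driven by $B^m$.

\begin{thm}\label{fbm}
Let $0<H<1/2$ and assume \eqref{ak}.
\begin{enumerate}
\item[$(1)$] Equation \eqref{eq} has a weak solution. For every weak solution $Y$ there is a measurable function $S$ of $(B,Y)$ which is uniformly distributed on $\{-1,1\}$ and independent of $B$. In particular, there is no strong solution.
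\item[$(2)$] No subsequence of the Wong--Zakai approximations $Y^m$ converges in probability.
\item[$(3)$] For given $H$, the sequence $(a_k)$ can be chosen so that uniqueness in law holds. There is then a measurable map $F$, with $F(B,1)\ne F(B,-1)$ almost surely, such that every weak solution equals $F(B,S)$. Moreover $(B,Y^m)$ converges in law to $(B,F(B,S))$.
\end{enumerate}
\end{thm}

The existence part of (1) is an instance of a general fact.

\begin{pro}\label{weak}
In a smooth domain of any dimension, \eqref{rrde} has a weak solution for every $\sigma$, every $\xi$ and every law of the driver on $\Cg$.
\end{pro}

\begin{rem}
(1) One equation, for example the one with $a_k=2^{-k!}$, has no strong solution for all $H<1/2$ simultaneously. This range is optimal. For $H=1/2$ there is a unique strong solution \cite{tanaka,ls}, and for $H>1/2$ solutions in a half-space are unique \cite{fs}. For $H>1/3$ the dimension is optimal by Theorem~\ref{plane}.

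(2) Adding time as a coordinate turns \eqref{eq} into an autonomous equation $dY=\sigma(Y)\,dB+b(Y)\,dt+d\Phi$ with smooth coefficients in a half-space of $\RR^4$. Also, in a half-space $K$ is a running maximum. So the negative result applies to the equations with running maxima in \cite[Example 2.9\,(2)]{aida}.

(3) Suppose that a measurable criterion selects exactly one solution, and that the selected solution up to time $t$ depends only on the driver up to time $t$. Then the criterion defines an adapted solution map. By Theorem~\ref{main}\,(2) there is no such criterion for $n\ge3$. For the same reason, no non-anticipating approximation scheme can converge in probability to a solution of \eqref{eq}.

(4) The coefficients in \eqref{eq} are not analytic in time. We do not know whether there is an example with real analytic autonomous coefficients driven by $(t,B)$. Nor do we decide whether every solution of \eqref{rrde} is a limit of solutions with smooth drivers \cite[Remark 4.3]{aida}.
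\end{rem}

\section{Proof of Theorem~\ref{plane}}

Fix $R$ and consider drivers with $\|\bX\|_\beta\le R$. Cover $\partial D$ by finitely many normal charts (one suffices for a half-space). Choose $r>0$ such that each ball $B(y,r)$ with $y\in\bar D$ lies in $D$ or in one of the charts. By (R1) there is $\tau=\tau(R)>0$ such that a solution on an interval of length at most $\tau$ stays in the ball of radius $r$ about its initial point.

For $s\le s'\le s+\tau$, let $\Sol=\Sol(y,\bX)$ be the set of solutions on $[s,s']$ starting at $y$. It is nonempty and compact. If $B(y,r)\subset D$, then $K$ is constant and $\Sol$ has one element. The first lemma holds in every dimension.

\begin{lem}\label{cone}
Let $\tau(R)$ be small enough and let $B(y,r)$ lie in a chart $(\rho,\pi)$. Then for all $Y,Y'\in\Sol$ and $t\in[s,s']$,
\[
|\rho(Y_t)-\rho(Y'_t)|\le|\pi(Y_t)-\pi(Y'_t)| .
\]
In particular, $\pi(Y_t)=\pi(Y'_t)$ implies $Y_t=Y'_t$.
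\end{lem}

\begin{proof}
We work with \eqref{flat} and drop the tildes. Put $\Delta=Y-Y'=(\Delta^0,\Delta^{\rm tan})$ and
\[
G_i(v,v')=\int_0^1D\sigma_i\bigl(v'+\theta(v-v')\bigr)\,d\theta .
\]
Let $J$ be the matrix solution of $dJ=\sum_i\varphi(J)G_i(Y,Y')J\,d\bX^i$, $J_s=I$, where $\varphi$ is a smooth cutoff equal to $1$ near $I$. The triple $(Y,Y',J)$ solves an equation with $C_b^\infty$ coefficients driven by the lift of $(X,K,K')$. By (R1) the norm of this lift is bounded in terms of $R$, so $|J_t-I|\le C(R)\tau^\beta$. For small $\tau$ the cutoff is therefore inactive, and $J_{t,u}=J_tJ_u^{-1}$ satisfies $|J_{t,u}-I|\le1/4$ in operator norm. We have
\begin{equation}\label{voc}
\Delta_t=J_{t,u}\Delta_u+\int_u^tJ_{t,v}\,e_0\,d(K-K')_v,\qquad s\le u\le t\le s'.
\end{equation}
Indeed, if $\bX$ is replaced by a Lipschitz path while $K$ and $K'$ are kept fixed, this is the variation of constants formula, and it passes to the limit by (R2).

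By symmetry we may assume $\Delta^0_t>0$. Let $u$ be the last time before $t$ with $\Delta^0_u=0$. On $(u,t]$ we have $Y^0>Y'^0\ge0$, so $K$ is constant on $[u,t]$. Put $\kappa=K'_t-K'_u$ and $\delta=|\Delta_u|=|\Delta_u^{\rm tan}|$. Then \eqref{voc} gives
\[
|\Delta_t-\Delta_u+\kappa e_0|\le\tfrac14(\delta+\kappa).
\]
The normal component yields $0<\Delta^0_t\le\frac14\delta-\frac34\kappa$. Hence $\kappa\le\delta/3$ and $\Delta_t^0\le\delta/4$. The tangential component yields $|\Delta_t^{\rm tan}|\ge\delta-\frac14(\delta+\kappa)\ge\frac23\delta$.
\end{proof}

\begin{lem}\label{top}
Let $n=2$ in Lemma~$\ref{cone}$. There is exactly one $\bar Y\in\Sol$ with $\pi(\bar Y_t)\ge\pi(Y_t)$ for all $Y\in\Sol$ and all $t\in[s,s']$. It is a leading solution.
\end{lem}

\begin{proof}
Let $Y,Y'\in\Sol$ and $O=\{t:\pi(Y_t)>\pi(Y'_t)\}$. By Lemma~\ref{cone}, $Y=Y'$ at each endpoint of a component of $O$, except possibly at $s'$. So replacing $Y'$ by $Y$ on finitely many components gives a solution. By compactness of $\Sol$, the path $Y\vee Y'$ obtained by doing this on all components is also a solution. It satisfies $\pi(Y\vee Y')=\max(\pi(Y),\pi(Y'))$.

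Let $(u_j)$ be dense in $[s,s']$ and let $Y^j\in\Sol$ maximize $\pi(Y_{u_j})$. Any limit point $\bar Y$ of $Y^1\vee\dots\vee Y^j$ has the required property. It is unique by Lemma~\ref{cone}.

Finally, let $Y'$ be a solution on $[u,v]\subset[s,s']$ with $Y'_u=\bar Y_u$. Follow $\bar Y$ up to $u$, then $Y'$ up to $v$, then any solution up to $s'$. This gives an element of $\Sol$, so $\pi(\bar Y)\ge\pi(Y')$ on $[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{plane}$]
(1) Restrictions and concatenations of leading solutions are leading. So Lemma~\ref{top}, applied on consecutive intervals of length at most $\tau$, gives existence.

Suppose that two leading solutions from the same point differ, and let $u$ be the last time up to which they agree. If their position at time $u$ is in $D$, they agree a little longer by (R2). If it is on $\partial D$, each dominates the other for a short time, so they agree a little longer by Lemma~\ref{cone}. This is a contradiction.

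(2) The uniqueness argument applies on every subinterval. This gives the flow property and the dependence on the increments in $[s,t]$ only.

For measurability, restrict to $\|\bX\|_\beta\le R$. By the flow property it suffices to treat one step of length at most $\tau$. Divide $\bar D$ into finitely many Borel sets according to the chart, if any, which is used for $B(y,r)$. By Lemma~\ref{compact}, the set $\{(y,\bX,Y):Y\in\Sol(y,\bX)\}$ is closed. On each piece with a chart, the same lemma shows that $\max_{Y\in\Sol(y,\bX)}\pi(Y_t)$ is upper semicontinuous in $(y,\bX)$. The leading solution is the element of $\Sol$ which attains this maximum at all rational $t$. Its graph is therefore Borel, and a map between Polish spaces with Borel graph is Borel \cite[Theorem 14.12]{kechris}.

(3) Reversing the orientation exchanges leading and trailing solutions. Suppose that $Y$ is both leading and trailing. Then any solution which agrees with $Y$ up to time $u$ agrees with it a little longer, by the argument in (1). So $Y$ is the only solution.

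(4) By (2), the leading and trailing solutions are strong. If they have the same joint law with the driver, they coincide almost surely, since each is a function of the driver. Then (3) gives uniqueness for almost every path. The converse is clear.
\end{proof}

\section{Existence of weak solutions}

The next lemma is a standard device; compare \cite{jm,kurtz}.

\begin{lem}\label{limit}
Let $Z$ be a random driver with values in a Polish space. Let $Y^m$ be continuous processes such that $Y^m|_{[0,t]}$ is $\F_{(t+1/m)\wedge1}$-measurable for all $t$. If a subsequence of $(Z,Y^m)$ converges in law to $(Z,Y)$, then $Y$ is compatible with $Z$.
\end{lem}

\begin{proof}
Let $s<t$, let $f$ be bounded and continuous, and let $g$ be a bounded Borel function with $E[g(Z)\mid\F_t]=0$. Then $E[f(Y^m|_{[0,s]})g(Z)]=0$ for large $m$. The law of $Z$ is fixed, and $g$ can be approximated in $L^1$ of this law by bounded continuous functions. Hence $E[f(Y|_{[0,s]})g(Z)]=0$, which means that $E[f(Y|_{[0,s]})\mid Z]$ is $\F_t$-measurable. Continuity of $Y$ and a monotone class argument extend this to $s=t$ and bounded Borel $f$.
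\end{proof}

\begin{proof}[Proof of Proposition~$\ref{weak}$]
The set of solutions on $[j/m,(j+1)/m]$ starting at $y$ is nonempty, compact and upper semicontinuous in $(y,\bX)$, by (R1) and Lemma~\ref{compact}. So it has a Borel selection $\phi_{m,j}(y,\bX)$ \cite[Theorem 12.13]{kechris}. Starting from $\xi$, define $Y^m$ on this interval to be $\phi_{m,j}(Y^m_{j/m},\bX^{(j+1)/m})$.

Each $Y^m$ is a solution and satisfies the hypothesis of Lemma~\ref{limit}. The laws of $(\bX,Y^m)$ are tight by (R1). Any limit point is a solution by Lemma~\ref{compact} and is compatible by Lemma~\ref{limit}.
\end{proof}

\section{Proof of Theorem~\ref{fbm}}

The three phases have the following roles. Phase 1 adds to $y$ a small multiple of $z$, with a random sign. Phase 2 amplifies $y$, however small it is, and preserves its sign. Phase 3 prevents $y$ from being zero and lets $x$ return to the boundary.

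\subsection{Deterministic estimates}

Write $\lambda_{u,t}=\lambda_t-\lambda_u$. In phase 2, formula \eqref{duhamel} gives for $u\le t$
\begin{equation}\label{xformula}
x_t=x_u\cosh\lambda_{u,t}+y_u\sinh\lambda_{u,t}+\int_u^t\cosh\lambda_{v,t}\,d(K_v-v).
\end{equation}
The hyperbolic coordinates in the next lemma come from \cite[Section 3.1]{gassiat}.

\begin{lem}\label{hyp}
Consider a solution in phase $2$ from a time at which $x=0$, and take this time as the origin. Let $\eta$ be the oscillation of $\lambda$ over the phase.
\begin{enumerate}
\item[$(1)$] The function $\ell=(y^2-x^2)^{1/2}$ is well defined and nondecreasing, and
\[
x_t\le\ell_t\sinh\eta,\qquad \ell_t\le|y_0|+t\sinh\eta,\qquad \ell_t\le|y_t|\le\ell_t\cosh\eta .
\]
\item[$(2)$] Let $y_0\ne0$ and $s=\sgn y_0$. Then $x=\ell\sinh\delta$ and $y=s\ell\cosh\delta$, where $0\le\delta\le\eta$ and
\begin{equation}\label{elldelta}
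d\ell=\sinh\delta\,dt,\qquad d\delta=s\,d\lambda-\frac{\cosh\delta}{\ell}\,dt+\frac{dK}{\ell}.
\end{equation}
The solution is unique. For fixed $s$, both $\ell_t$ and $\delta_t$ are nondecreasing functions of $|y_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{duhamel}, the functions $e^{\mp\lambda}(x\pm y)$ have bounded variation, with differentials $e^{\mp\lambda}d(K-t)$. The product rule and $x\,dK=0$ give
\[
d(y^2-x^2)=2x\,dt .
\]
So $\ell$ is well defined and nondecreasing. If $x_t>0$, apply \eqref{xformula} from the last zero $u$ of $x$ before $t$. This gives $x_t\le|y_u|\sinh\eta=\ell_u\sinh\eta\le\ell_t\sinh\eta$. Hence $(\ell^2)'\le2\ell\sinh\eta$, and the remaining bounds follow.

(2) The symmetry $(y,\lambda)\mapsto(-y,-\lambda)$ reduces us to $s=1$. Since $\ell\ge y_0>0$, we have $y>x$ throughout. Put $\delta=\frac12\log\frac{y+x}{y-x}$. Then $\delta-\lambda$ has bounded variation and $d(\delta-\lambda)=y\ell^{-2}\,d(K-t)$. This gives \eqref{elldelta}, and $\delta\le\eta$ follows from (1).

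Take a second solution with $y_0\le y'_0$, and put $U=(\ell-\ell')^+$ and $V=(\delta-\delta')^+$. The difference $\delta-\delta'$ has bounded variation. On $\{\delta>\delta'\}$ we have $dK=0$ and
\[
\frac{\cosh\delta'}{\ell'}-\frac{\cosh\delta}{\ell}\le\Bigl(\frac1{\ell'}-\frac1\ell\Bigr)\cosh\delta'\le CU .
\]
Thus $dV\le CU\,dt$. Also $dU\le CV\,dt$. Gronwall's lemma gives $U=V=0$, which proves both monotonicity and uniqueness.
\end{proof}

\begin{lem}\label{apriori}
\begin{enumerate}
\item[$(1)$] For each $R$ there are $k_0$ and $C$ with the following property. If $\|w\|_\infty\le R$ and $k\ge k_0$, then every solution of \eqref{eq} on $[0,t_k]$ satisfies
\[
x_{t_k}=0,\qquad \sup_{t\le t_k}|Y_t|\le Ca_{k+1}.
\]
\item[$(2)$] Let $w_m\to w$ uniformly. Consider solutions for $w_m$, either on $[0,1]$ starting at $0$, or on $[u,1]$ with $u>0$ and convergent initial values. Then a subsequence converges uniformly to a solution for $w$. In particular, solutions exist for every continuous $w$.
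\end{enumerate}
\end{lem}

\begin{proof}
(1) In each phase of block $j$, the oscillation of $\lambda$ is at most $\eta_j=(2+\int|\chi'|)Ra_j$. We have $\sum_{i\ge j}\eta_i\le2\eta_j$. Choose $k_0$ such that $14\eta_j<t_j$ for $j>k_0$, and consider the solution up to the first time at which $|Y|=1$.

On a stretch of time without zeros of $x$, the value of $x$ decreases in phases 1 and 3. By \eqref{xformula} it increases by at most $e^{\eta_j}-1\le2\eta_j$ in phase 2 of block $j$. Summing from the last zero of $x$, which may be time $0$, we get $x\le4\eta_j<t_j$ on block $j$. Phase 3 has length $t_j$, so it brings $x$ to $0$. Then $x$ stays at $0$ during phase 1 of the next block.

Lemma~\ref{hyp} therefore applies in every block. It shows that $|y|$ increases by at most $3\eta_j$ in phase 2 of block $j$. In phases 1 and 3 it increases by at most $\eta_j$ each. Summing over $j>k$ gives $|Y_t|\le4\eta_{k+1}+10\eta_{k+1}<1$ for $t\le t_k$. In particular the level $1$ is not reached.

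(2) By (1), it suffices to treat a single phase. Phases 1 and 3 are explicit. In phase 2, let $\eta$ be the oscillation of $\lambda$ on a subinterval $[v,t]$. If $K_t>K_v$, evaluate \eqref{xformula} at the last zero of $x$ in $[v,t]$. This gives
\[
K_t-K_v\le|y_v|\sinh\eta+(t-v)\cosh\eta .
\]
Taking for $v$ the initial time bounds $K$, and then $Y$ by \eqref{duhamel}. General $v$ gives equicontinuity. The defining relations are stable under uniform convergence of $(w,Y,K)$. Existence follows by taking $w_m$ Lipschitz.
\end{proof}

\subsection{Gaussian estimates}

The following is a quantitative form of the instability found in \cite{gassiat}. What matters is that the lower bound does not depend on the initial value.

\begin{lem}\label{amp}
There is $N=N(H)$ such that, almost surely, the following holds for all large $k$. Every solution in phase $2$ of block $k$ with $x_{2t_k}=0$ and $y_{2t_k}\ne0$ satisfies
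\[
\sgn y_{3t_k}=\sgn y_{2t_k},\qquad |y_{3t_k}|\ge a_k^N .
\]
\end{lem}

\begin{proof}
The sign is preserved by Lemma~\ref{hyp}. Put
\[
\nu=\tfrac12-H,\qquad \tau_m=2^{-m},\qquad \theta_m=\tau_m^{\nu},\qquad u_k=\tfrac94t_k ,
\]
and let $m_k$ be the least integer $m$ with $\theta_m\le a_k^3$. For $m\ge m_k$ let
\[
I_{k,m}=[u_k+\theta_{m+1}+\tau_m,\;u_k+\theta_m].
\]
If $k$ is large, then $\chi_{k,2}=1$ on $[u_k,u_k+\theta_{m_k}]$, and $|I_{k,m}|\ge c\theta_m$ with $c=(1-2^{-\nu})/2$.

The process $G_t=\tau_m^{-H}(B_t-B_{t-\tau_m})$ is stationary and standard Gaussian. Its correlation function is $\varrho((t-u)/\tau_m)$, where
\[
\varrho(v)=\tfrac12\bigl(|v+1|^{2H}+|v-1|^{2H}-2|v|^{2H}\bigr)
\]
is integrable because $H<1/2$. Expansion in Hermite polynomials gives $|\mathrm{Cov}(G_t^+,G_u^+)|\le|\varrho((t-u)/\tau_m)|$. So the average of $G^+$ over $I_{k,m}$ has mean $(2\pi)^{-1/2}>1/3$ and variance at most $C\tau_m/\theta_m\le C\tau_m^{1/2}$. The same is true for $-G$. Since $\sum_k\sum_{m\ge m_k}\tau_m^{1/2}<\infty$, Chebyshev's inequality and the Borel--Cantelli lemma show that almost surely, for all large $k$,
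\begin{equation}\label{rough}
\int_{I_{k,m}}\bigl(s(B_t-B_{t-\tau_m})\bigr)^+dt\ge\tfrac13|I_{k,m}|\,\tau_m^H\qquad(m\ge m_k,\ s=\pm1).
\end{equation}
For large $k$ the oscillation of $\lambda$ is also at most $1$, so that $\cosh\delta\le2$.

Put $L_m=\frac c6a_k\tau_m^{1/2}$. We claim that for $m\ge m_k$,
\begin{equation}\label{ladder}
\ell_{u_k+\theta_{m+1}}\ge L_{m+1}\quad\Longrightarrow\quad\ell_{u_k+\theta_m}\ge L_m .
\end{equation}
Assume the left-hand side and let $t\in I_{k,m}$. Integrate the second equation of \eqref{elldelta} over $[t-\tau_m,t]$, using $\delta\ge0$ and the monotonicity of $\ell$. We obtain
\[
\ell'_t\ge\delta_t\ge a_k\bigl(s(B_t-B_{t-\tau_m})\bigr)^+-\frac{2\tau_m}{L_{m+1}} .
\]
Since $\tau_m^{1/2}=\theta_m\tau_m^H\le a_k^3\tau_m^H$, we have for large $k$
\[
\frac{2\tau_m}{L_{m+1}}=\frac{12\sqrt2}{c\,a_k}\,\tau_m^{1/2}\le\tfrac16a_k\tau_m^H .
\]
Integrating over $I_{k,m}$ and using \eqref{rough} gives $\ell_{u_k+\theta_m}\ge\frac16a_k|I_{k,m}|\tau_m^H\ge L_m$. This proves \eqref{ladder}.

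Now $\ell\ge|y_{2t_k}|>0$ throughout the phase, and $L_m\to0$. So the hypothesis of \eqref{ladder} holds for all large $m$. Downward induction gives $|y_{3t_k}|\ge\ell_{3t_k}\ge L_{m_k}$. Since $\theta_{m_k}\ge a_k^3/2$, the lemma follows with $N=2+3/(2\nu)$.
\end{proof}

Put $\zeta_{k,j}(w)=\int\chi_{k,j}\,dw$. Let $h=-\chi'/\int(\chi')^2$ and $h_{k,j}(t)=h(t/t_k-j)$. Then $\zeta_{k,j}(h_{k,j})=1$, and $h_{k,j}$ is supported in the interior of phase $j$ of block $k$. Define
\[
T_kw=w-2\zeta_{k,1}(w)\,h_{k,1}.
\]
This map changes $w$ only inside $(t_k,2t_k)$, and it reverses the sign of $\zeta_{k,1}$. If $w$ is continuous with $w_0=0$, then $T_kw\to w$ uniformly.

\begin{lem}\label{gauss}
\begin{enumerate}
\item[$(1)$] Let $Y$ be compatible with $B$. Let $U$ be a measurable function of $Y|_{[0,jt_k]}$ and of the values of $B$ outside $(jt_k,(j+1)t_k)$. Then $P(\zeta_{k,j}(B)=U)=0$.
\item[$(2)$] Almost surely, $|\zeta_{k,1}(B)|\ge t_k$ for all large $k$.
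\item[$(3)$] $\sup_kP(T_kB\in E)\to0$ as $P(B\in E)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the spectral representation of $B$, every $f\in C_c^\infty((0,1))$ belongs to the Cameron--Martin space, and its norm satisfies $\|f\|^2\le C\int|\hat f(v)|^2|v|^{1+2H}dv$. Hence $\|h_{k,j}\|\le Ct_k^{-H}$. We can write
\[
B=B^\perp+g\,\frac{h_{k,j}}{\|h_{k,j}\|},\qquad \zeta_{k,j}(B)=\zeta_{k,j}(B^\perp)+\frac g{\|h_{k,j}\|},
\]
where $g$ is standard normal and independent of $B^\perp$. Outside the phase, $B^\perp=B$.

(1) By compatibility, the conditional law of $Y|_{[0,jt_k]}$ given $B$ is a function of $B^\perp$. So $g$ is independent of the pair $(B^\perp,Y|_{[0,jt_k]})$, and the claim follows.

(2) We have $P(|\zeta_{k,1}(B)|<t_k)\le Ct_k\|h_{k,1}\|\le Ct_k^{1-H}$, which is summable.

(3) Take $j=1$. The map $T_k$ leaves $B^\perp$ unchanged and replaces $g$ by $b_k-g$, where $b_k=-2\|h_{k,1}\|\zeta_{k,1}(B^\perp)$. By scaling, $E\zeta_{k,1}(B^\perp)^2\le E\zeta_{k,1}(B)^2=Ct_k^{2H}$, so $Eb_k^2\le C$. Condition on $B^\perp$ and apply the Cauchy--Schwarz inequality. For every $A>0$ this gives
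\[
P(T_kB\in E)\le CA^{-2}+e^{A^2/2}P(B\in E)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The independent sign}

Let $\ep_k=\sgn\zeta_{k,1}(B)$, with the convention $\sgn0=1$. For a process $Y$, let $o_k$ be the value at the end of block $k$ of the coordinate called $y$ in that block, and put $s_k=\sgn o_k$.

\begin{pro}\label{coin}
Let $Y$ be compatible with $B$. Suppose that, almost surely, $Y$ solves \eqref{eq} on some random interval of positive length starting at $0$. Then almost surely, for all large $k$, the value $y_{2t_k}$ is nonzero, its sign is $s_k$, and
\begin{equation}\label{recursion}
s_k=\ep_ks_{k+1}.
\end{equation}
The limit $S=\lim_k\ep_1\cdots\ep_k\,s_{k+1}$ is uniformly distributed on $\{-1,1\}$ and independent of $B$.
\end{pro}

\begin{proof}
The coordinate called $y$ in block $k$ is frozen during block $k+1$. So for large $k$,
\begin{equation}\label{seed}
y_{2t_k}=o_{k+2}+a_k\zeta_{k,1}(B)\,o_{k+1},\qquad o_k=y_{3t_k}+e^{-1/a_k}\zeta_{k,3}(B).
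\end{equation}
By Lemma~\ref{gauss}\,(1), the right-hand side of the second formula is almost surely nonzero for every $k$. By the same lemma, the right-hand side of the first is almost surely nonzero on $\{o_{k+1}\ne0\}$. Hence $y_{2t_k}\ne0$ for all large $k$.

Lemma~\ref{apriori}\,(1) gives $x_{2t_k}=0$ for large $k$, so Lemma~\ref{amp} applies. The numbers $\zeta_{k,3}(B)$ are bounded, and $e^{-1/a_k}$ is smaller than any power of $a_k$. Therefore, for large $k$,
\[
s_k=\sgn y_{2t_k},\qquad |o_k|\ge\tfrac12a_k^N .
\]
Now use Lemma~\ref{gauss}\,(2), Lemma~\ref{apriori}\,(1) and \eqref{ak}. For large $k$,
\[
|a_k\zeta_{k,1}(B)\,o_{k+1}|\ge\tfrac12a_kt_ka_{k+1}^N\ge a_{k+1}^{N+1}>Ca_{k+1}^{k+2}\ge Ca_{k+2}\ge|o_{k+2}| .
\]
So the second term in the first formula of \eqref{seed} determines the sign, which proves \eqref{recursion}. In particular, the sequence defining $S$ is eventually constant.

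Let $\mu(B)=E[S\mid B]$ and $\mu_k(B)=\ep_1\cdots\ep_k\,E[s_{k+1}\mid B]$. Then $\mu_k(B)\to\mu(B)$ in probability. The sign $s_{k+1}$ is a function of $Y_{t_k}$. By compatibility, $E[s_{k+1}\mid B]$ can be taken to be a Borel function of $B|_{[0,t_k]}$. The map $T_k$ does not change this part of the path, nor $\ep_1,\dots,\ep_{k-1}$, and it reverses $\ep_k$. Hence $\mu_k(T_kB)=-\mu_k(B)$ almost surely. Lemma~\ref{gauss}\,(3) shows that $(\mu_k-\mu)(T_kB)\to0$ in probability. Consequently
\[
\mu(T_kB)\to-\mu(B)\quad\text{in probability}.
\]
On the other hand, $f(T_kB)\to f(B)$ for every continuous $f$. Approximating $\mu$ in probability by continuous functions, and using Lemma~\ref{gauss}\,(3) again, we get $\mu(T_kB)\to\mu(B)$ in probability. Thus $\mu(B)=0$ almost surely, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{fbm}$ $(1)$ and $(2)$]
We have $B^m\to B$ uniformly. By Lemma~\ref{apriori}\,(2), the laws of $(B,Y^m)$ are tight and every limit point solves \eqref{eq}. By Lemma~\ref{limit}, every limit point is a weak solution. So weak solutions exist.

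By Proposition~\ref{coin}, each weak solution carries a fair sign $S$ which is independent of $B$. It therefore cannot be a measurable function of $B$. A limit in probability of a subsequence of $(Y^m)$ would be a weak solution and a measurable function of $B$, so there is no such limit.
\end{proof}

\subsection{Uniqueness in law}

\begin{lem}\label{later}
Let $k\ge1$, and let $v$ be an $\F_{t_k}$-measurable point of the half-space. Suppose that its coordinate $z$, in the notation of block $k$, is almost surely nonzero. Then almost surely there is exactly one solution on $[t_k,1]$ starting from $v$.
\end{lem}

\begin{proof}
Phase 1 is explicit. It ends with $x_{2t_k}=(x_{t_k}-t_k)^+$ and $y_{2t_k}=y_{t_k}+a_k\zeta_{k,1}(B)z$. In phase 2, $K$ is constant until $x$ first vanishes, so up to that time the solution is given by \eqref{duhamel}. If $x$ first vanishes at time $t$ and $y_t=0$, then
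\[
x_{2t_k}=\int_{2t_k}^t\cosh\lambda_u\,du,\qquad y_{2t_k}=-\int_{2t_k}^t\sinh\lambda_u\,du .
\]
The first equation determines $t$. So there is at most one exceptional value of $y_{2t_k}$, and it is a function of $v$ and of $B$ on phase 2. By Lemma~\ref{gauss}\,(1) it is almost surely avoided. Uniqueness in phase 2 now follows from Lemma~\ref{hyp}\,(2), and phase 3 is explicit.

Where the solution is unique, it depends continuously on the initial value and the driving path, by Lemma~\ref{apriori}\,(2). So its value at time $3t_k$ is $\F_{3t_k}$-measurable, and Lemma~\ref{gauss}\,(1) gives $y_{t_{k-1}}\ne0$ almost surely. This is the hypothesis for block $k-1$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{fbm}$ $(3)$]
We choose the numbers $a_k$ one after another. Take $a_1=1/2$ and $a_2=1/4$, and suppose that $a_1,\dots,a_k$ have been chosen, where $k\ge2$. They determine the equation on $[t_k,1]$.

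Fix $s=\pm1$. Consider solutions starting at time $2t_k$ with $x=0$ and $sy>0$, and let the initial point tend to $0$. By the monotonicity in Lemma~\ref{hyp}\,(2), their values at time $3t_k$ converge to an $\F_{3t_k}$-measurable limit. Hence their values at time $t_{k-1}$ converge to an $\F_{t_{k-1}}$-measurable point $v_k^s$. Its coordinate $y$ is almost surely nonzero by Lemma~\ref{gauss}\,(1). By Lemma~\ref{later}, there is almost surely a unique solution $Y^{k,s}$ on $[t_{k-1},1]$ starting from $v_k^s$.

Let $\Delta_k(r)$ be the supremum of $\sup_{t\ge t_{k-1}}|Y_t-Y^{k,s}_t|$ over $s=\pm1$ and over all solutions $Y$ on $[2t_k,1]$ with
\[
x_{2t_k}=0,\qquad sy_{2t_k}>0,\qquad |Y_{2t_k}|\le r .
\]
The sets $\{\Delta_k(r)>b\}$ are projections of Borel sets, so they are measurable in the completion. Lemma~\ref{apriori}\,(2) and the uniqueness of $Y^{k,s}$ show that $\Delta_k(r)\to0$ almost surely as $r\downarrow0$. We may therefore choose $a_{k+1}\le a_k^{k+1}$ so small that
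\begin{equation}\label{choice}
P\bigl(\Delta_k(\sqrt{a_{k+1}})>1/k\bigr)\le2^{-k}.
\end{equation}

Now let $Y$ be any weak solution for this sequence. By Lemma~\ref{apriori}\,(1) and Proposition~\ref{coin}, almost surely for all large $k$,
\[
x_{2t_k}=0,\qquad |Y_{2t_k}|\le\sqrt{a_{k+1}},\qquad y_{2t_k}\ne0,\qquad \sgn y_{2t_k}=s_k=S\ep_1\cdots\ep_{k-1}.
\]
The Borel--Cantelli lemma and \eqref{choice} give
\[
Y_t=\lim_{k\to\infty}Y_t^{k,\,S\ep_1\cdots\ep_{k-1}},\qquad 0<t\le1 .
\]
Thus $Y=F(B,S)$ for a measurable map $F$ which does not depend on the weak solution. The law of $(B,S)$ is fixed by Proposition~\ref{coin}, so uniqueness in law holds. Since $S$ is a function of $(B,Y)$ and is independent of $B$, we have $F(B,1)\ne F(B,-1)$ almost surely. Finally, all limit points of the tight sequence $(B,Y^m)$ are weak solutions, so the sequence converges in law.
\end{proof}

\section{Proof of Theorem~\ref{main} and an example}

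\begin{proof}[Proof of Theorem~$\ref{main}$]
(1) For $n=2$, take the leading solution. For $n=1$, Lemma~\ref{cone} gives uniqueness. The solution map is then adapted, and it is continuous by Lemma~\ref{compact}.

(2) Consider the seven affine vector fields
\[
-\partial_x,\qquad y^{3-i}\partial_{y^i},\qquad y^i\partial_x+x\partial_{y^i},\qquad \partial_{y^i}\qquad(i=1,2)
\]
on $\RR^n$, where $x,y^1,y^2$ are the first three coordinates. Choose $\xi\in\partial D$ and a normal chart $\Theta$ with $\Theta(\xi)=0$. Multiply the fields by a cutoff which equals $1$ near $0$ and is supported in the image of the chart. Let $\sigma$ be their pull-back by $\Theta$.

Equation \eqref{eq}, with $a_k=2^{-k!}$, is the equation with these seven fields and the driver
\[
X(w)_t=\Bigl(t,\int_0^tf_1\,dw,\dots,\int_0^tf_6\,dw\Bigr),
\]
where $f_1,\dots,f_6$ are smooth functions of time. Suppose that $w$ is H\"older continuous with exponent greater than $\beta$. Then $(t,w)$ has a canonical geometric lift, because $w$ is scalar. Since $X(w)$ is the integral of a smooth one-form along $(t,w)$, it has a lift $\bX(w)\in\Cg(\RR^7)$. This lift is the limit of the lifts of $X(w_m)$ for mollifications $w_m$ of $w$. It is measurable in $w$, and $\bX(w)^t$ depends only on $w|_{[0,t]}$.

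Let $Y$ be a solution of \eqref{rrde} for $\bX(w)$. On an initial interval, $\Theta(Y)$ satisfies \eqref{flat} and stays in the interior of the set where the cutoff equals $1$. Keep $K$ fixed and replace $w$ by $w_m$. The solutions of the resulting Stieltjes equations satisfy \eqref{duhamel} and the formulas of phases 1 and 3. By (R2) these formulas pass to the limit. So the first three coordinates of $\Theta(Y)$ solve \eqref{eq} on that interval.

Now take $\beta<H<1/2$, and suppose that $\mathcal I$ is a universally measurable adapted solution map. Then $Y=\mathcal I(\bX(B))$ satisfies $Y_t=\mathcal I(\bX(B)^t)_t$, so it is adapted to $B$. Proposition~\ref{coin} applies to the first three coordinates of $\Theta(Y)$. It gives a fair sign which is both a function of $B$ and independent of $B$. This is impossible.
\end{proof}

The driver in Gassiat's counterexample has two components, and it was conjectured in \cite[Section 2]{gassiat} that uniqueness always holds for a scalar driver. The following example shows that a selection is needed even then.

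\begin{exm}
Let $\beta<1/2$. In the half-plane $\{x\ge0\}$ consider
\begin{equation}\label{scalar}
dx=-y\,dX+dK,\qquad dy=(1-x)\,dX,\qquad (x_0,y_0)=(0,0).
\end{equation}
Take $2<p<1/\beta$, and times $1=u_3>u_4>\cdots$ decreasing to $0$ with $u_j-u_{j+1}$ proportional to $j^{-p/2}$. Let $X_0=0$ and $X_{u_j}=(-1)^jj^{-1/2}$, and let $X$ be linear in between. Then $X$ is $1/p$-H\"older continuous. Put $M^\pm_t=\max_{s\le t}(\pm X_s)<1$. For $j\ge3$ we have $j^{-1/2}\le(j+1)^{-1/2}+\frac23(j+1)^{-3/2}$. It follows that
\begin{equation}\label{balance}
M^\mp\le M^\pm+\tfrac23(M^\pm)^3\le2\artanh M^\pm-M^\pm .
\end{equation}

With $M=M^+$, define $K=M^2/2$ and define $(x,y)$ by
\[
1-x\pm y=(1\pm M)\,e^{\pm(X-M)} .
\]
Since $X=M$ on the support of $dM$,
\[
d\bigl((1\pm M)e^{\mp M}\bigr)=-Me^{\mp M}\,dM=-e^{\mp X}\,dK .
\]
This is Duhamel's formula for \eqref{scalar}, so the equation holds by (R2). The paths are bounded, so the vector field may be cut off outside a large ball. With $v=M-X\ge0$ we have $x=1-\cosh v+M\sinh v$. This vanishes when $v=0$. It is nonnegative when $v\le2\artanh M$, which holds by \eqref{balance}. Thus $(x,y)$ is a solution.

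The symmetry $(y,X)\mapsto(-y,-X)$ gives a second solution, built from $M^-$. The two differ, because $(1-x)^2-y^2$ equals $1-(M^+)^2$ for the first and $1-(M^-)^2$ for the second.
\end{exm}

\begin{thebibliography}{99}

\bibitem{aida15}
S.~Aida, Reflected rough differential equations, Stochastic Process. Appl. 125 (2015), 3570--3595.

\bibitem{aida}
S.~Aida, Rough differential equations containing path-dependent bounded variation terms, J. Theoret. Probab. (2024), doi:10.1007/s10959-024-01319-3; arXiv:1608.03083.

\bibitem{alp}
A.~L.~Allan, C.~Liu and D.~J.~Pr\"omel, C\`adl\`ag rough differential equations with reflecting barriers, Stochastic Process. Appl. 142 (2021), 79--104.

\bibitem{bb}
R.~F.~Bass and K.~Burdzy, Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection, arXiv:2405.06144.

\bibitem{dght}
A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel, One-dimensional reflected rough differential equations, Stochastic Process. Appl. 129 (2019), 3261--3281.

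\bibitem{fs}
A.~Falkowski and L.~S\l omi\'nski, Stochastic differential equations with constraints driven by processes with bounded $p$-variation, Probab. Math. Statist. 35 (2015), 343--365.

\bibitem{fv}
P.~Friz and N.~Victoir, Multidimensional Stochastic Processes as Rough Paths, Cambridge University Press, 2010.

\bibitem{gassiat}
P.~Gassiat, Non-uniqueness for reflected rough differential equations, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021), 1369--1387.

\bibitem{jm}
J.~Jacod and J.~M\'emin, Weak and strong solutions of stochastic differential equations: existence and stability, in: Stochastic Integrals, Lecture Notes in Math. 851, Springer, 1981, 169--212.

\bibitem{kechris}
A.~S.~Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{kurtz}
T.~G.~Kurtz, Weak and strong solutions of general stochastic models, Electron. Commun. Probab. 19 (2014), no. 58.

\bibitem{ls}
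P.-L.~Lions and A.-S.~Sznitman, Stochastic differential equations with reflecting boundary conditions, Comm. Pure Appl. Math. 37 (1984), 511--537.

\bibitem{lyons}
T.~Lyons, Differential equations driven by rough signals, Rev. Mat. Iberoamericana 14 (1998), 215--310.

\bibitem{saisho}
Y.~Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, Probab. Theory Related Fields 74 (1987), 455--477.

\bibitem{tanaka}
H.~Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, Hiroshima Math. J. 9 (1979), 163--177.

\bibitem{tsirelson}
B.~S.~Tsirelson, An example of a stochastic differential equation having no strong solution, Theory Probab. Appl. 20 (1975), 416--418.

\bibitem{yor}
M.~Yor, Tsirel'son's equation in discrete time, Probab. Theory Related Fields 91 (1992), 135--152.

\end{thebibliography}
\end{document}
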